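\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
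\title[Special limits of simple elliptic singularities]{Global mirror symmetry and the special limits of simple elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry is usually stated near a single point of the complex moduli space, the large complex structure limit, where the B-model computes Gromov--Witten (GW) invariants. But the B-model lives on the whole moduli space, and one would like to know what it computes at the other distinguished points. For the mirror quintic there are two more. The Gepner point corresponds to the Fan--Jarvis--Ruan--Witten (FJRW) theory of a singularity \cite{FJR}. The conifold point is of a different nature, since the higher genus amplitudes are expected to have poles there. The program of understanding all such points together is called \emph{global mirror symmetry} \cite{CR}.

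Simple elliptic singularities are the basic testing ground for this program, because their B-model is defined in all genera by the theories of Saito and Givental. Milanov and Shen \cite{MS} conjectured that for invertible simple elliptic singularities nothing like a conifold point ever occurs: every distinguished point has a geometric mirror, and there are only nine mirrors in all. In this article we prove their conjecture.

Let us set up the problem. Give the variables $x_1,x_2,x_3$ one of the systems of weights
\[
(q_1,q_2,q_3)=(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac14,\tfrac14,\tfrac12),\quad(\tfrac16,\tfrac13,\tfrac12).
\]
A \emph{simple elliptic singularity} is a weighted homogeneous polynomial $f$ of degree one with an isolated critical point. Its Jacobi algebra $Q_f=\C[x]/(\partial f)$ has dimension $\mu=8,9,10$ respectively. We write $U_\mu$ for the space of these polynomials. The equation $f=0$ defines a curve $E_f$ of genus one in a weighted projective plane. To $\mu=8,9,10$ we also attach the elliptic orbifold lines
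\[
\X_8=\PP^1_{3,3,3},\qquad \X_9=\PP^1_{4,4,2},\qquad \X_{10}=\PP^1_{6,3,2}.
\]

A polynomial $W\in U_\mu$ is \emph{invertible} if it is a sum of three monomials whose exponent matrix is invertible. There are thirteen of them up to permutation of the variables. A \emph{marginal monomial} is a monomial $\phi$ of degree one which is non-zero in $Q_W$. The \emph{special points} of the family
\[
W_\si=W+\si\phi,\qquad \si\in\PP^1,
\]
are $\si=0$, $\si=\infty$, and the values for which $W_\si\notin U_\mu$. Let $j(\si)$ be the $j$-invariant of $E_{W_\si}$. A special point is called a \emph{GW point}, or an \emph{FJRW point}, if for a suitable primitive form and flat frame the Saito--Givental ancestor potential at that point is the ancestor potential of a GW theory, or of an FJRW theory. Two special points are \emph{isomorphic} if their limiting potentials can be identified.

\begin{conjecture}[Milanov--Shen \cite{MS}]\label{conj}
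Let $W$ range over the invertible simple elliptic singularities and $\phi$ over their marginal monomials.
\begin{itemize}
\item[(a)] Every special point is an FJRW point of an invertible simple elliptic singularity or a GW point of an elliptic orbifold line.
\item[(b)] The map $p\mapsto(\mu,j(p))$ induces a bijection from the isomorphism classes of special points to $\{8,9,10\}\times\{0,1728,\infty\}$.
\end{itemize}
\end{conjecture}

The first evidence came from Krawitz--Shen and Milanov--Ruan \cite{KS,MR}, who treated $\si=0$ and $\si=\infty$ in one family for each $\mu$. Milanov and Shen proved the conjecture at $\si=0$ for all $W$, and at all special points for the three Fermat polynomials. The result at $\si=0$ has since been extended to a large class of invertible polynomials \cite{HLSW}, but this says nothing about the other special points. The method of \cite{MS} solves a system of Picard--Fuchs equations separately for each polynomial, monomial and point, and they asked for an argument that does not depend on the form of $W$. We give such an argument. It works for cohomological field theories (CohFTs), and not only for their potentials.

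\begin{theorem}\label{main}
Conjecture \ref{conj} is true. A special point $p$ is a GW point of $\X_\mu$ if $j(p)=\infty$, and an FJRW point otherwise. In both cases the identification holds for the classes in $H^*(\Mbar_{g,n},\C)$.
\end{theorem}

Invertibility enters only at the very end. Most of our work concerns an arbitrary \emph{degeneration}, by which we mean a holomorphic map $\si\mapsto f_\si$ from a punctured disc with center $p$ to $U_\mu$, such that $j(\si)$ is non-constant and meromorphic at $p$. Every degeneration has a \emph{canonical} primitive form, unique up to a constant factor (Definition \ref{def:can}). Changing this factor rescales the CohFT, and we call two CohFTs \emph{equivalent} if they are isomorphic after a rescaling.

\begin{theorem}\label{general}
For any degeneration in $U_\mu$, the Saito--Givental CohFT of the canonical primitive form has a limit at $p$ in a flat frame. Moreover:
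\begin{enumerate}
\item Two such limits are equivalent if and only if they have the same pair $(\mu,j(p))$.
\item The limit is equivalent to the large volume limit of the GW theory of an elliptic orbifold line if and only if $j(p)=\infty$. In that case the expansion at $p$ is the full GW theory of $\X_\mu$.
\item The limit is equivalent to the FJRW theory of a simple elliptic singularity if and only if $j(p)\in\{0,1728\}$.
\end{enumerate}
\end{theorem}

In particular, the amplitudes never develop poles.

\begin{corollary}\label{cor}
For the canonical primitive form of any degeneration, all Saito--Givental classes, written in a flat frame, extend holomorphically to $p$ as functions of a twelfth root of the local coordinate.
\end{corollary}

The proof has three steps. First, we show that the B-model depends only on $\mu$, the curve $E_f$, and one class in $H_1(E_f,\C)$. Every degeneration is then pulled back from a single family over the upper half-plane, so its limit depends only on $(\mu,j(p))$. Second, we identify the limits. Here we use two known mirror theorems: the cycle-valued theorem of Milanov--Ruan--Shen \cite{MRS} at one cusp for each $\mu$, and the theorem of \cite{MS} at $\si=0$. The selection rule of FJRW theory shows that an FJRW limit forces an extra automorphism of the curve and determines the primitive form. Third, Liouville's theorem shows that $j(p)\in\{0,1728,\infty\}$ at the special points of an invertible family. No Picard--Fuchs equation has to be solved.

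Some of these ideas have precedents. A description of the deformation space in terms of the elliptic curve goes back to Looijenga \cite{L}. The passage from a cusp to an elliptic point by a Cayley transform is used for particular polynomials by Shen--Zhou \cite{SZ} and Basalaev--Priddis \cite{BP}. A relation between symmetries of Frobenius manifolds and the values $j=0,1728$ was found in rank three by Basalaev--Takahashi \cite{BT}.

Section \ref{sec:2} collects what we need about CohFTs. In Section \ref{sec:3} we show that Saito's Frobenius manifold does not depend on a normal form. In Section \ref{sec:4} we construct the limits of the B-model. In Section \ref{sec:5} we compare them with the A-model and prove the theorems.

\section{Cohomological field theories and rescaling}\label{sec:2}

\subsection{Cohomological field theories}
Let $H$ be a finite-dimensional complex vector space with a non-degenerate symmetric pairing $\eta$ and a vector $\one$. A CohFT is a system of maps
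\[
\La_{g,n}:H^{\otimes n}\to H^*(\Mbar_{g,n},\C),\qquad 2g-2+n>0,
\]
satisfying the usual symmetry and gluing axioms. We always assume that $\one$ is a flat identity; see \cite{Te,PPZ}. An isomorphism of CohFTs is a linear isomorphism preserving $\one$, $\eta$ and all $\La_{g,n}$.

For a formal vector $\bt\in H$, the shifted theory is
\[
{}_{\bt}\La_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_{k\ge0}\frac1{k!}\,\pi_*\La_{g,n+k}(\gamma_1,\dots,\gamma_n,\bt,\dots,\bt),
\]
where $\pi$ forgets the last $k$ points. The functions ${}_{\bt}\La_{0,3}$ make $H$ a formal Frobenius manifold. This Frobenius manifold can be read off from the ancestor potential of $\La$.

\subsection{Rescaling}
For $c\in\C^*$ put
\[
\La^{[c]}_{g,n}=c^{2g-2}\La_{g,n},\qquad \eta^{[c]}=c^{-2}\eta .
\]
This is again a CohFT, with the same identity and the same multiplication. We call $\La$ and $\La'$ \emph{equivalent} if $\La^{[c]}\cong\La'$ for some $c$.

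Suppose that the Frobenius algebra of $\La$ is local, and let $v$ span its socle, so that $\eta(\one,v)\neq0$. An algebra automorphism $\psi$ which carries $\eta^{[c]}$ to $\eta$ preserves the socle, and hence
\begin{equation}\label{eq:socle}
\psi(v)=c^{-2}v .
\end{equation}

\subsection{Reconstruction}

\begin{lemma}\label{lem:euler}
A generically semisimple formal Frobenius manifold has at most one Euler vector field vanishing at the origin.
\end{lemma}
\begin{proof}
Let $e_i$ be the idempotents over the algebraic closure $K$ of the fraction field of $\C[[\bt]]$. An Euler field has the form $\sum u_ie_i$ with $e_k(u_i)=\delta_{ik}$. So multiplication by the difference of two Euler fields has constant eigenvalues. If both fields vanish at the origin, these constants are zero.
\end{proof}

\begin{proposition}\label{prop:teleman}
Let $\La$ and $\La'$ be homogeneous CohFTs whose Euler fields vanish at the origin. If they define the same formal Frobenius manifold, and it is generically semisimple, then $\La=\La'$.
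\end{proposition}
\begin{proof}
The Euler fields agree by Lemma \ref{lem:euler}. Teleman's theorem \cite[Theorem 1]{Te} says that a semisimple homogeneous CohFT with flat identity is determined by its Frobenius manifold and Euler field. We apply it over $K$, as in \cite{CI,MRS}, and obtain ${}_{\bt}\La={}_{\bt}\La'$. Now set $\bt=0$.
\end{proof}

\section{Frobenius manifolds without normal forms}\label{sec:3}

\subsection{The elliptic curve}
Let $f\in U_\mu$. The curve $E_f$ lies in the smooth locus of $\PP(1,1,1)$, $\PP(1,1,2)$ or $\PP(1,2,3)$. The line bundle $L_f=\mathcal O(1)|_{E_f}$ has degree $11-\mu$, and
\begin{equation}\label{eq:cone}
\C[x]/(f)=\bigoplus_{k\geq0}H^0(E_f,L_f^{k}).
\end{equation}
The curve $E_f$ is also the exceptional curve of the minimal resolution of the surface $f=0$; see \cite{S1}. By the theorem of Mather and Yau \cite{MY}, the algebra $Q_f$ determines this surface germ. Therefore
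\begin{equation}\label{eq:MY}
Q_f\cong Q_{f'}\quad\Longrightarrow\quad j(E_f)=j(E_{f'}).
\end{equation}

Since $\sum q_i=1$, the two-form $d^3x/df$ on the surface is invariant under scaling. Its contraction with $\sum q_ix_i\partial_i$ descends to a non-zero holomorphic one-form $\Omega_f$ on $E_f$. For a cycle $A\in H_1(E_f,\C)$ we put
\[
\pi_A(f)=\int_A\Omega_f .
\]
Let $\varphi$ be a graded automorphism of $\C^3$ and $f'=f\circ\varphi$. Then $\varphi$ induces an isomorphism $E_{f'}\to E_f$, its Jacobian determinant is a constant, and
\begin{equation}\label{eq:jac}
\varphi^*\Omega_f=\Jac(\varphi)\,\Omega_{f'} .
\end{equation}

\begin{lemma}\label{lem:lift}
Let $f,f'\in U_\mu$ and let $u:E_{f'}\to E_f$ be an isomorphism. There is a graded automorphism $\varphi$ of $\C^3$ with $f'=f\circ\varphi$ which induces the same map on $H_1$ as $u$.
\end{lemma}
\begin{proof}
Translations act trivially on $H_1$ and transitively on line bundles of a given non-zero degree. So we may assume $u^*L_f\cong L_{f'}$. By \eqref{eq:cone} we get a graded isomorphism $\C[x]/(f)\to\C[x]/(f')$. The variables have smaller degree than $f$ and $f'$. Hence this isomorphism and its inverse lift uniquely to graded endomorphisms of $\C[x]$, and the lifts are mutually inverse. This gives $\varphi$ with $f\circ\varphi=\lambda f'$ for some $\lambda\neq0$. A weighted dilation removes $\lambda$ and acts trivially on the curve.
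\end{proof}

\subsection{Saito theory}\label{sec:saito}
Let $P$ be the space of polynomials of weighted degree at most one. For $F\in P$, let $F^{\tp}$ be its part of degree one. Let $\Gamma$ be the algebraic group of automorphisms of $\C^3$ that preserve the filtration of $\C[x]$ by weighted degree. Each $\varphi\in\Gamma$ has a leading part $\varphi^{\tp}$, which is a graded automorphism, and $\Jac(\varphi)=\Jac(\varphi^{\tp})$.

The Lie algebra of $\Gamma$ consists of the fields $\sum a_i\partial_i$ with $\deg a_i\le q_i$. So the tangent space at $f\in U_\mu$ to the $\Gamma$-orbit of $f$ is $P\cap(\partial f)$. As $Q_f$ is concentrated in degrees at most one, the normal space to the orbit is $Q_f$. A \emph{slice} at $f$ is a germ $S\subset P$ of a $\mu$-dimensional submanifold through $f$ transversal to the orbit. It is a miniversal deformation of $f$.

For $F\in S$, the Kodaira--Spencer map identifies $T_FS$ with $Q_F$. This defines a generically semisimple multiplication on $TS$, with identity $[1]$ and Euler field $\E=[F]$. Choose $A\in H_1(E_f,\C)$ with $\pi_A(f)\ne0$, extend it flatly to nearby curves, and put
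\begin{equation}\label{eq:prim}
\omega_F=\frac{d^3x}{\pi_A(F^{\tp})} .
\end{equation}
The residue pairing of $\omega$ is a metric $\eta$ on $S$. Denote the germ $S$ with these structures by $M(f,A)$.

The usual slices are the \emph{homogeneous} ones,
\begin{equation}\label{eq:slice}
F=f_\si+\sum_{i=0}^{\mu-2}s_i\phi_i .
\end{equation}
Here $f_\si$ is a curve in $U_\mu$ through $f$ such that $\partial_\si f_\si\neq0$ in $Q_f$, and the $\phi_i$ are homogeneous polynomials giving a basis of $Q_f$ in degrees less than one. The curve $f_\si$ is the zero locus of $\E$, and we call it the \emph{marginal line}. Its tangent line at $f$ is the socle of $Q_f$.

By Saito's theory, \eqref{eq:prim} is a primitive form, and $M(f,A)$ is a Frobenius manifold of conformal dimension one \cite{S2,He}. These are the primitive forms considered in \cite{MS}. The marginal line is a straight line in flat coordinates, and for any cycle $B$ independent of $A$, the function
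\begin{equation}\label{eq:flat}
t=\pi_B/\pi_A
\end{equation}
is a flat coordinate on it \cite[Section 2]{MR}.

\subsection{Independence of the polynomial and the slice}

\begin{proposition}\label{prop:inv}
Let $f,f'\in U_\mu$, and suppose that an isomorphism $u:E_{f'}\to E_f$ takes $A'$ to $A$. For any slices $S'$ at $f'$ and $S$ at $f$, there are an isomorphism $h:M(f',A')\to M(f,A)$ and a holomorphic map $F'\mapsto\Phi_{F'}$ from $S'$ to $\Gamma$ such that
\[
F'=h(F')\circ\Phi_{F'} .
\]
The element $\Phi_{f'}$ is graded and induces $u_*$ on $H_1$. If $f=f'$ and $u$ is the identity, we can take $\Phi_{F'}$ to be the identity for $F'\in S\cap S'$.
\end{proposition}
\begin{proof}
Let $\varphi$ be given by Lemma \ref{lem:lift}, and take $\varphi$ to be the identity if $f=f'$ and $u$ is the identity. Choose a complement $\mathfrak n$ in $\operatorname{Lie}\Gamma$ to the stabilizer of $f$. By transversality, the map
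\[
\mathfrak n\times S\to P,\qquad(\xi,F)\mapsto F\circ\exp\xi,
\]
is biholomorphic near $(0,f)$. So for $F'\in S'$ we can write uniquely
\[
F'\circ\varphi^{-1}=h(F')\circ\exp\xi(F').
\]
Put $\Phi_{F'}=\exp\xi(F')\circ\varphi$. The last assertion follows from the uniqueness.

Differentiate $F'=h(F')\circ\Phi_{F'}$ along $S'$. The variation of $\Phi_{F'}$ contributes an element of the Jacobian ideal. Thus, under the Kodaira--Spencer maps, $dh$ is the inverse of the algebra isomorphism
\[
\Phi_{F'}^*:Q_{h(F')}\to Q_{F'}.
\]
It follows that $h$ is biholomorphic and preserves the multiplication, the identity and the Euler field.

Finally, $\Phi_{F'}^*$ multiplies $d^3x$ by $\Jac(\Phi_{F'})$. By \eqref{eq:jac}, applied to $\Phi_{F'}^{\tp}$, the periods differ by the same factor:
\[
\pi_A\big(h(F')^{\tp}\big)=\Jac(\Phi_{F'})\,\pi_{A'}\big(F'^{\,\tp}\big).
\]
Hence $\Phi_{F'}^*\omega_{h(F')}=\omega_{F'}$, and $h$ preserves the residue pairing.
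\end{proof}

\section{The B-model CohFT and its limits}\label{sec:4}

\subsection{The B-model CohFT}
At a semisimple point of $M(f,A)$, let $R(z)$ be Givental's homogeneous $R$-matrix, viewed as an endomorphism of the tangent space \cite{G1}. Let $\La^{\rm deg\,0}$ be the topological field theory of the tangent algebra. The \emph{Saito--Givental CohFT} at this point is
\[
\La=R.\La^{\rm deg\,0},
\]
where the dot is the unit-preserving action of \cite[Section 2]{PPZ}. It is homogeneous, and its Taylor expansion in flat coordinates is its own shift ${}_{\bt}\La$ \cite{Te}. Its ancestor potential is the Saito--Givental potential.

For each $\mu$ we use one family as a reference:
\[
x_1^3+x_2^3+x_3^3+s\,x_1x_2x_3,\qquad x_1^2x_3+x_1x_2^3+x_3^2+s\,x_1x_2x_3,
\]
\[
x_1^3x_3+x_2^3+x_3^2+s\,x_1x_2x_3,
\]
where $s^3\neq-27$. Choose a flat symplectic basis $a,b$ of the integral homology in which $a$ is the vanishing cycle at $s=\infty$. The ratio $\tau=\pi_b/\pi_a$ identifies the universal cover of the parameter space with the upper half-plane $\HH$ \cite{MR}. We write $g_\tau$, $\tau\in\HH$, for the resulting family in $U_\mu$.

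\begin{theorem}[{\cite[Sections 5.3 and 5.4]{MRS}, building on \cite{KS,MR}}]\label{thm:MRS}
There is a non-zero multiple $A_0$ of $a$ with the following properties.
\begin{enumerate}
\item For every $\tau\in\HH$, the Saito--Givental CohFT extends holomorphically to all of $M(g_\tau,A_0)$.
\item The GW classes $\La^{\X_\mu}_{g,n}(q)=\sum_d\La^{\X_\mu}_{g,n,d}\,q^d$ converge for small $|q|$. In a suitable flat frame, and for $\operatorname{Im}\tau\gg0$, the value of the Saito--Givental CohFT at $g_\tau$ is $\La^{\X_\mu}(q)$ with $q=e^{2\pi i\tau/N}$. Here $N=3,4,6$ for $\mu=8,9,10$.
\end{enumerate}
\end{theorem}

We need the first statement for all primitive forms. For ancestor potentials this is a case of Milanov's theorem \cite{M}.

\begin{proposition}\label{prop:ext}
For every $f\in U_\mu$ and every $A$ with $\pi_A(f)\neq0$, the Saito--Givental CohFT extends holomorphically to all of $M(f,A)$.
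\end{proposition}
\begin{proof}
By Proposition \ref{prop:inv} we may assume $f=g_\tau$. Let $\omega,\eta,R,\La$ belong to $A_0$, and let $\omega',\eta',R',\La'$ belong to $A$, on the same slice $S$. The function $c=\pi_A/\pi_{A_0}$ is invertible on $S$, and $\omega'=c^{-1}\omega$, $\eta'=c^{-2}\eta$.

For a vector field $v$ put $\omega_v=z\nabla_v\omega$, where $\nabla$ is the Gauss--Manin connection. We have $\omega_v\equiv v(F)\,\omega$ modulo $z$. So $v\mapsto\omega_v$ identifies $\mathcal T_S[[z]]$ with the formal Brieskorn lattice, and the same holds for $\omega'$. Hence
\[
\omega'_v=c^{-1}\omega_{T(z)v}
\]
for a series $T(z)=\mathrm{Id}+O(z)$ whose coefficients are holomorphic on $S$.

At a semisimple point, let $\epsilon_i$ be the idempotents normalized with respect to $\eta$. The normalized stationary phase expansion of $\int e^{F/z}\omega_v$ at the $i$-th critical point is $\eta(v,R\epsilon_i)e^{u_i/z}$, where $u_i$ is the critical value \cite{G2}. The idempotents normalized with respect to $\eta'$ are $c\,\epsilon_i$. Comparing the expansions of both sides of the last display gives $R'=T^*R$, where $T^*$ is the adjoint of $T$. In particular, $T^*$ is symplectic. The $R$-matrix action is a group action which commutes with rescaling, so
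\[
\La'=T^*.\La^{[c]} .
\]
For fixed $g$ and $n$, the right-hand side is a finite sum over stable graphs. It is holomorphic on $S$ by Theorem \ref{thm:MRS}(1).
\end{proof}

We write $\La(f,A)$ for the value of the extension at $f$. By continuity, it is a homogeneous CohFT on $Q_f$ whose shift is the Taylor expansion of the extension. Its Frobenius manifold is therefore $M(f,A)$, and its Euler field vanishes at the origin. By Proposition \ref{prop:inv}, the isomorphism class of $\La(f,A)$ depends only on $\mu$ and the pair $(E_f,A)$. Also,
\begin{equation}\label{eq:scale}
\La(f,cA)=\La(f,A)^{[c]},\qquad c\in\C^*.
\end{equation}

\subsection{Families}
Let $f_\si$ be a holomorphic family in $U_\mu$ over a simply connected domain $D\subset\C$, with $\partial_\si f_\si\neq0$ in $Q_{f_\si}$. Let $A$ be a flat cycle whose period vanishes nowhere on $D$. Locally the family is the marginal line of a slice \eqref{eq:slice}. So the Levi-Civita connection of $\eta$ gives a connection on the bundle with fibers $Q_{f_\si}$. By the last assertion of Proposition \ref{prop:inv}, it does not depend on the slice. A \emph{flat frame} is a horizontal trivialization of this bundle. In such a frame, $\La(f_\si,A)$ is a holomorphic function on $D$.

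Choose a flat symplectic basis $a,b$ of $H_1(E_{f_\si},\Z)$, and let
\[
\tau(\si)=\pi_b(f_\si)/\pi_a(f_\si)\in\HH.
\]
Using this basis we may regard $A$ as a cycle of the reference family.

\begin{proposition}\label{prop:pull}
Suppose that $\pi_A(g_\tau)\ne0$ for all $\tau\in\HH$, and fix a flat frame of the reference family. There is a flat frame of the family $f_\si$ in which
\[
\La(f_\si,A)=\La(g_{\tau(\si)},A)\qquad\text{for all }\si\in D.
\]
\end{proposition}
\begin{proof}
Fix $\si_0\in D$. The curves of $f_{\si_0}$ and $g_{\tau(\si_0)}$ are isomorphic by a map that respects $a$ and $b$. Apply Proposition \ref{prop:inv} to homogeneous slices containing the two families. The isomorphism $h$ preserves Euler fields, so it maps one marginal line to the other. The maps $\Phi^{\tp}_{f_\si}$ form a continuous family of isomorphisms between the curves of $f_\si$ and $h(f_\si)$. They all respect $a$ and $b$, and so $h(f_\si)=g_{\tau(\si)}$.

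An isomorphism of Frobenius manifolds with Euler fields preserves flat frames and the Saito--Givental CohFT. This proves the identity near $\si_0$. Both sides are holomorphic, so it holds on $D$.
\end{proof}

\subsection{Limits}
Let $f_\si$ be a degeneration with center $p$. Shrink the disc so that $dj/d\si\ne0$ away from $p$. Then $\partial_\si f_\si\ne0$ in $Q_{f_\si}$, because $j$ is constant on the orbits of graded automorphisms. We let $\si$ tend to $p$ inside a sector $D$ with vertex $p$.

The preimage in $\HH$ of a small disc around a finite value of $j$ is a disjoint union of small neighborhoods of the points above that value. So if $j(p)\neq\infty$, then $\tau(\si)$ tends to a point $\tau_*\in\HH$. Similarly, if $j(p)=\infty$, we can choose the basis $a,b$ so that $\operatorname{Im}\tau(\si)\to\infty$.

\begin{definition}\label{def:can}
A cycle $A$ on a curve of genus one is \emph{canonical} if $A\neq0$ and the anti-holomorphic one-forms integrate to zero over $A$. A flat cycle of a degeneration is \emph{canonical} if it is a non-zero multiple of
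\[
b-\overline{\tau}_*\,a\quad\text{when } j(p)\neq\infty,\qquad\qquad a\quad\text{when } j(p)=\infty.
\]
We use the same word for the corresponding primitive form \eqref{eq:prim}.
\end{definition}

In the first case this is the canonical cycle of the limiting smooth curve, and in the second it is the vanishing cycle. So the definition does not depend on the basis. On the reference family the periods of these two cycles are $(\tau-\overline\tau_*)\pi_a$ and $\pi_a$, which vanish nowhere on $\HH$.

\begin{theorem}\label{thm:limit}
Let $A$ be a canonical cycle of a degeneration in $U_\mu$.
\begin{enumerate}
\item Suppose $j(p)\ne\infty$. Let $f\in U_\mu$ be any polynomial with $j(E_f)=j(p)$, and let $A_f$ be any canonical cycle on $E_f$. After multiplying $A$ by a constant, there is a flat frame in which
\[
\La(f_\si,A)={}_{\bt(\si)}\La(f,A_f)
\]
for $\si$ near $p$. Here $\bt(\si)$ lies on the marginal line and tends to $0$.
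\item Suppose $j(p)=\infty$. After multiplying $A$ by a constant, there is a flat frame in which
\[
\La(f_\si,A)=\La^{\X_\mu}(q(\si))
\]
for $\si$ near $p$. Here $q(\si)=e^{2\pi i\tau(\si)/N}$ tends to $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:pull}, we may replace $f_\si$ with $g_{\tau(\si)}$. Part (2) is then Theorem \ref{thm:MRS}(2).

In part (1), the function $\La(g_\tau,A)$ is holomorphic at $\tau_*$, and its Taylor expansion is the shift of $\La(g_{\tau_*},A)$ along the marginal line. An isomorphism from the curve of $g_{\tau_*}$ to $E_f$ preserves canonical cycles, so it takes a multiple of $A$ to $A_f$. Now apply Proposition \ref{prop:inv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $j:\HH\to\C$ has local degree $1$, $2$ or $3$. So if $j(p)\neq\infty$, then $\tau(\si)$ is holomorphic in a sixth root of the local coordinate at $p$. If $j(p)=\infty$, then $e^{2\pi i\tau}$ is holomorphic in $1/j$, and $q(\si)$ is holomorphic in an $N$-th root of the local coordinate. Both $6$ and $N$ divide $12$.
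\end{proof}

\section{A-model CohFTs and special points}\label{sec:5}

\subsection{The A-model}
At $q=0$, the Frobenius algebra of $\La^{\X_\mu}(q)$ is the Chen--Ruan cohomology of $\X_\mu=\PP^1_{a_1,a_2,a_3}$:
\begin{equation}\label{eq:CR}
\C[y_1,y_2,y_3]\big/\big(y_iy_k,\ a_iy_i^{a_i}-a_ky_k^{a_k}:\ i\neq k\big).
\end{equation}
Its socle is spanned by the class $[\mathrm{pt}]$ of an ordinary point. The constant maps to that point give
\begin{equation}\label{eq:genus1}
\int_{\Mbar_{1,1}}\La^{\X_\mu}_{1,1}(0)([\mathrm{pt}])=-\int_{\Mbar_{1,1}}\lambda_1=-\frac1{24}.
\end{equation}

\begin{lemma}\label{lem:CR}
The algebra \eqref{eq:CR} is not isomorphic to $Q_f$ for any $f\in U_\mu$.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ denote the maximal ideal. For \eqref{eq:CR} we have $\dim\mathfrak m/\mathfrak m^2=3$. If $\mu=9$ or $10$, then $f$ contains $x_3^2$, and this dimension is $2$ for $Q_f$. If $\mu=8$, consider the net of conics
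\[
\ker\big(\operatorname{Sym}^2(\mathfrak m/\mathfrak m^2)\to\mathfrak m^2/\mathfrak m^3\big).
\]
For \eqref{eq:CR} it is spanned by $y_1y_2,y_1y_3,y_2y_3$ and has base points. For $Q_f$ it is spanned by the partial derivatives of a smooth cubic and has none.
\end{proof}

Now let $W'$ be a simple elliptic singularity, and let $G$ be an admissible group of diagonal symmetries. It contains $J=(e^{2\pi iq_1},e^{2\pi iq_2},e^{2\pi iq_3})$, which has order $3$, $4$ or $6$. FJRW theory \cite{FJR} is a homogeneous CohFT $\La^{W',G}$ on a space $\bigoplus_{\gamma\in G}H_\gamma$. Its identity lies in $H_J$, and its Euler field vanishes at the origin. It obeys the \emph{selection rule}: $\La^{W',G}_{g,n}$ vanishes on $H_{\gamma_1}\otimes\dots\otimes H_{\gamma_n}$ unless
\[
\gamma_1\cdots\gamma_n=J^{2g-2+n}.
\]

\begin{lemma}\label{lem:sel}
There is a number $c$ with $c^2\neq1$ such that $(\La^{W',G})^{[c]}\cong\La^{W',G}$.
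\end{lemma}
\begin{proof}
Choose a character $\chi$ of $G$ with $\chi(J^2)\neq1$. Let $\psi$ act on $H_\gamma$ by $\chi(\gamma J^{-1})$. Then $\psi$ fixes the identity. By the selection rule, applying $\psi$ to all insertions multiplies $\La^{W',G}_{g,n}$ by $\chi(J)^{2g-2}$. Take $c=\chi(J)$.
\end{proof}

\subsection{Symmetries of the B-model}
In the B-model, a symmetry of this kind has to come from an automorphism of the curve.

\begin{proposition}\label{prop:sym}
Suppose that the Frobenius manifolds of $\La(f,A)^{[c]}$ and $\La(f,A)$ are isomorphic for some $c$ with $c^2\neq1$. Then $j(E_f)\in\{0,1728\}$ and $A$ is canonical.
\end{proposition}
\begin{proof}
The isomorphism is linear in flat coordinates centered at $f$. So it is an automorphism $\psi$ of the analytic germ $M(f,A)$ which preserves the multiplication. By Lemma \ref{lem:euler} it preserves the Euler field, and therefore the marginal line.

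Choose $B\neq0$ with $\pi_B(f)=0$. The flat coordinate $t$ of \eqref{eq:flat} vanishes at $f$. By \eqref{eq:socle}, $\psi$ acts on the marginal line by $t\mapsto c^{-2}t$. The tangent algebras at $t$ and $c^{-2}t$ are isomorphic, so \eqref{eq:MY} shows that these two points have the same $j$-invariant.

Choose a symplectic basis $a,b$, put $\tau=\pi_b/\pi_a$, and let $\tau_0$ be the value at $f$. Write $A=\alpha a+\beta b$. Then $t$ is a M\"obius function of $\tau$, with its zero at $\tau_0$ and its pole at $\tau_A=-\alpha/\beta\in\PP^1$. Hence $t\mapsto c^{-2}t$ is a non-trivial M\"obius transformation $\nu$ of $\tau$ with fixed points $\tau_0$ and $\tau_A$. It satisfies $j(\nu\tau)=j(\tau)$ near $\tau_0$.

Thus at every point near $\tau_0$, the map $\nu$ agrees with some element of the countable group $\mathrm{PSL}_2(\Z)$. One element occurs at infinitely many points, so $\nu\in\mathrm{PSL}_2(\Z)$. As $\nu$ is non-trivial and fixes $\tau_0$, we have $j(\tau_0)\in\{0,1728\}$. As $\nu$ is real, its other fixed point is $\overline\tau_0$. So $\tau_A=\overline\tau_0$, which says that $A$ is canonical.
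\end{proof}

\subsection{Classification of the limits}
We use the first main theorem of \cite{MS}, stated in Section 1.2 of that paper. We write $G_{W'}$ for the group of all diagonal symmetries of $W'$.

\begin{theorem}[\cite{MS}]\label{thm:MS}
Let $W$ be an invertible simple elliptic singularity. Then $\si=0$ is an FJRW point. That is, there are a cycle $A$ with $\pi_A(W)\neq0$, an invertible simple elliptic singularity $W'$, and an isomorphism of state spaces which identifies the ancestor potentials of $\La(W,A)$ and $\La^{W',G_{W'}}$.
\end{theorem}

In this situation the two Frobenius manifolds agree, and Proposition \ref{prop:teleman} gives
\begin{equation}\label{eq:LG}
\La(W,A)\cong\La^{W',G_{W'}}.
\end{equation}
By Lemma \ref{lem:sel} and Proposition \ref{prop:sym}, the cycle $A$ is canonical. We need \eqref{eq:LG} only for the following six polynomials.
\begin{equation}\label{eq:table}
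\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & j=0 & j=1728\\ \hline
\mu=8 & x_1^3+x_2^3+x_3^3 & x_1^2x_2+x_2^2x_3+x_3^3\\
\mu=9 & x_1^3x_2+x_2^4+x_3^2 & x_1^4+x_2^4+x_3^2\\
\mu=10 & x_1^6+x_2^3+x_3^2 & x_1^4x_2+x_2^3+x_3^2
\end{array}
\end{equation}
To check the $j$-invariants, set a suitable variable equal to one. Apart from the Fermat cubic, the curves become $-y^2=x^3+1$ in the first column, and $-y^2=x^3+x$ or $-y^2=x^4+1$ in the second.

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{thm:limit} and \eqref{eq:scale}, the limit exists and its equivalence class depends only on $(\mu,j(p))$. Conversely, its Frobenius algebra has dimension $\mu$, and it determines $j(p)$ by \eqref{eq:MY} and Lemma \ref{lem:CR}. This proves (1).

Part (2) follows from Theorem \ref{thm:limit}(2) and Lemma \ref{lem:CR}, since $\X_\mu$ is the only elliptic orbifold line whose Chen--Ruan cohomology has dimension $\mu$.

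For (3), suppose first that $j(p)\in\{0,1728\}$. Apply Theorem \ref{thm:limit}(1) with $f$ the corresponding entry of \eqref{eq:table} and $A_f$ the canonical cycle in \eqref{eq:LG}. With the resulting normalization of the primitive form, the limit is isomorphic to $\La^{W',G_{W'}}$.

Conversely, suppose that the limit is equivalent to some $\La^{W',G}$. By Lemma \ref{lem:sel}, it is isomorphic to its own rescaling by a number $c$ with $c^2\neq1$. If $j(p)$ is finite, Proposition \ref{prop:sym} gives $j(p)\in\{0,1728\}$. The case $j(p)=\infty$ cannot occur. Indeed, rescaling does not change the genus one classes, so \eqref{eq:socle} would force the number \eqref{eq:genus1} to vanish.
\end{proof}

\begin{remark}
The canonical primitive form is not just a convenient choice. By Lemma \ref{lem:sel} and Proposition \ref{prop:sym}, no other cycle $A$ makes $\La(f,A)$ an FJRW theory, even in genus zero.
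\end{remark}

\subsection{Special points of invertible families}
Let $W=M_1+M_2+M_3$ be invertible, with $M_i=x^{\mathbf a_i}$, and let $\phi=x^{\mathbf m}$ be a marginal monomial. Write
\[
\mathbf m=\sum_i r_i\mathbf a_i,\qquad r_i\in\Q.
\]
Comparing degrees gives $\sum r_i=1$. Let $l$ be the least common denominator of the $r_i$, and put
\[
l_i=lr_i,\qquad C=\prod_{r_i\neq0}(-r_i)^{l_i}.
\]
The next fact appears in \cite{MS} by way of the Picard--Fuchs equation. We give a direct proof.

\begin{lemma}\label{lem:disc}
If $W_\si\notin U_\mu$, then $C\si^l=1$.
\end{lemma}
\begin{proof}
Let $x\neq0$ be a critical point of $W_\si$, so that $\si\neq0$. The three equations $x_k\partial_kW_\si=0$ read
\[
\sum_iM_i(x)\,\mathbf a_i+\si\phi(x)\,\mathbf m=0.
\]
Hence $M_i(x)=-r_i\si\phi(x)$. If $\phi(x)\neq0$, substitute this into the identity of monomials
\[
\phi^{\,l}\prod_{l_i<0}M_i^{-l_i}=\prod_{l_i>0}M_i^{l_i}.
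\]
Since $\sum l_i=l$, we get $C\si^l=1$.

It remains to exclude $\phi(x)=0$. In that case every $M_i$ vanishes at $x$, so some coordinate of $x$ is zero. If only $x_k$ is zero, then $x_k$ divides $W$. This is impossible, because a reducible surface in $\C^3$ has a non-isolated singularity.

Otherwise $x$ lies on a coordinate axis, say the first. Choose $k$ with $\partial_kW(x)\neq0$. A monomial whose $k$-th derivative is non-zero at $x$ has the form $x_1^ex_k$. There is only one such monomial of degree one, and it must be one of the $M_i$. It is not $\phi$, because the $M_i$ are linear combinations of the $x_k\partial_kW$ and hence vanish in $Q_W$. So $\partial_kW_\si(x)=\partial_kW(x)\neq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:j}
The function $j(\si)$ is non-constant, and $j(p)\in\{0,1728,\infty\}$ at every special point $p$.
\end{proposition}
\begin{proof}
If $j$ were constant, then by Lemma \ref{lem:lift} the $W_\si$ with small $\si$ would lie in one orbit of the group of graded automorphisms. Then $\phi$ would be tangent to this orbit, and so would vanish in $Q_W$. Thus $j$ is a non-constant rational function.

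The character group of $G_W$ is $\Z^3/\sum\Z\mathbf a_i$, and the class of $\mathbf m$ in it has order $l$. So for every $l$-th root of unity $\zeta$, some element of $G_W$ takes $W_\si$ to $W_{\zeta\si}$. Therefore
\[
j(\si)=\mathcal J(y),\qquad y=C\si^l,
\]
for a non-constant rational function $\mathcal J$. By Lemma \ref{lem:disc}, the special points lie over $y=0,1,\infty$. Away from these three values, $\si$ is locally a holomorphic function of $y$ and the curve $E_{W_\si}$ is smooth. Its period ratio then gives a local holomorphic lift of $\mathcal J$ through $j:\HH\to\C$.

Suppose that $\mathcal J(y_0)\notin\{0,1728,\infty\}$ for some $y_0\in\{0,1,\infty\}$. The map $j:\HH\to\C$ is unramified over $\mathcal J(y_0)$, so $\mathcal J$ lifts near $y_0$ as well. Hence $\mathcal J$ lifts locally on the complement of two points in $\PP^1$. Since $\mathcal J$ is non-constant, any two germs of lifts at a point differ by a unique element of $\mathrm{PSL}_2(\Z)$. So the germs of lifts form a covering space, and there is a global lift on the universal cover. This is a non-constant holomorphic map $\C\to\HH$, contradicting Liouville's theorem.
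\end{proof}

\begin{remark}
For example, take the loop polynomial $W=x_1^2x_2+x_2^2x_3+x_3^2x_1$ with $\phi=x_1^3$. Setting $x_1=1$ and completing the square gives the curve $y^2=x^4-4x-4\si$. So $j(\infty)=1728$. The point $\si=\infty$ is therefore an FJRW point, isomorphic to the point $\si=0$ of the chain polynomial $x_1^2x_2+x_2^2x_3+x_3^3$.

It is essential that $\phi$ is a monomial. If $f\in U_\mu$ has $j(E_f)\neq0,1728$, then by Theorem \ref{general} the limit of $W+\si f$ at $\si=\infty$ is of neither of the two kinds in Conjecture \ref{conj}(a).
\end{remark}

\subsection{Proof of the conjecture}
We can now prove Theorem \ref{main}. Let $p$ be a special point of $W_\si$. By Proposition \ref{prop:j}, the family near $p$ is a degeneration with $j(p)\in\{0,1728,\infty\}$.

If $j(p)=\infty$, Theorem \ref{thm:limit}(2) identifies the Saito--Givental CohFT near $p$ with the GW CohFT of $\X_\mu$. If $j(p)=0$ or $1728$, Theorem \ref{thm:limit}(1) and \eqref{eq:LG} identify its limit with the FJRW CohFT attached to the corresponding entry of \eqref{eq:table}. In both cases a suitable normalization of the canonical primitive form makes the identification an isomorphism of CohFTs. Integrating against psi-classes gives the equality of ancestor potentials. This is part (a) of Conjecture \ref{conj}.

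The theory obtained in this way depends only on $(\mu,j(p))$. Different pairs give non-isomorphic Frobenius algebras, by \eqref{eq:MY} and Lemma \ref{lem:CR}, and hence ancestor potentials that cannot be identified. The six pairs with finite $j$ occur at $\si=0$ for the polynomials \eqref{eq:table}. The pair $(\mu,\infty)$ occurs in every family, because the non-constant rational function $j(\si)$ has a pole, and every pole is a special point. This is part (b). \qed

\end{document}
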